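\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\ran}{ran}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\operatorname{Prob}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}

\title{Universality of large gap asymptotics at the hard edge for products of random matrices with independent entries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We consider products of a fixed number of independent $n\times n$ matrices with real or complex i.i.d.\ subgaussian entries, and we determine the exponential rate of the probability of a large gap at the hard edge. In the complex case it equals the rate obtained by Claeys, Girotti and Stivigny for the Meijer $G$-kernel determinant, and in the real case it is half of that rate. This holds at every scale between the microscopic and the macroscopic one, hence for probabilities as small as $e^{-o(n^2)}$, and no moment matching is required. Both the range of scales and the subgaussian condition are optimal. The main step is an asymptotic formula for the probability that $X^*X$ dominates a given positive matrix.
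\end{abstract}

\section{Introduction}

If an interval typically contains $k$ eigenvalues of a random matrix, one expects it to be empty with probability roughly $e^{-ck^2}$. In exactly solvable ensembles, the constant $c$ can be extracted from the asymptotics of a Fredholm determinant. The kernels of these determinants are believed, and often known, to be universal. However, convergence in distribution only concerns fixed $k$. It does not tell us whether the same constant applies to a non-Gaussian matrix when $k$ grows with the dimension. We answer this question at the hard edge of product random matrices.

\paragraph{The random matrix models.}
We use $\beta=1$ for real and $\beta=2$ for complex matrices. A real random variable is \emph{standardized} if it has mean $0$ and variance $1$. A complex one is standardized if it equals $(\xi'+i\xi'')/\sqrt2$ with $\xi',\xi''$ independent, real and standardized. We call $\xi$ \emph{subgaussian} if $\E e^{c|\xi|^2}<\infty$ for some $c>0$.

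Fix $r\ge1$ and standardized variables $\xi_1,\dots,\xi_r$, all real or all complex. Let $X_1,\dots,X_r$ be independent $n\times n$ matrices, where the entries of $X_j$ are independent copies of $\xi_j$. We study the smallest eigenvalue $\lambda_{\min}$ of
\[
(X_r\cdots X_1)^*X_r\cdots X_1 .
\]

\paragraph{Smallest eigenvalue distribution.}
For complex Gaussian entries the eigenvalues form a determinantal process \cite{AIK}, whose hard edge limit is given by the Meijer $G$-kernel \cite{KZ}. Claeys, Girotti and Stivigny \cite[Theorem 1.2 and Appendix A]{CGS} proved that in this case $F(s)=\lim_{n\to\infty}\Prob(n\lambda_{\min}>s)$ exists for every $s>0$, and that
\begin{equation}\label{CGS}
\ln F(s)=-(a_r+o(1))\,s^{\frac2{r+1}}\quad\text{as }s\to\infty,\qquad a_r=\frac{(r+1)^2}{4}\,r^{\frac{1-r}{1+r}}.
\end{equation}
They also found the next term, and the logarithmic and constant terms were computed in \cite{CLM}. These results rest on a Riemann--Hilbert problem, which is not available for general entries.

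For one non-Gaussian factor, Tao and Vu \cite{TV} showed that $n\lambda_{\min}$ has the same limit law as in the Gaussian case \cite{Ed}. The tail $\Prob(n\lambda_{\min}>s)$ was bounded by $Ce^{-c\sqrt s}$ in \cite{NV,Wei}; see \cite{FP} for heavy-tailed entries. The condition number estimate of \cite{LTT} gives $Ce^{-cs}$ for $s\le n$, with an unspecified $c$. The opposite tail, in the presence of a deterministic factor, is studied in \cite{LP,Hag}. For products, \cite{KOV} proves universality of the complex eigenvalues under moment matching. We know of no published result which identifies the large gap rate for a product with non-Gaussian entries.

\paragraph{Statement of results.}
Our main result shows that \eqref{CGS} is universal at all intermediate scales.

\begin{theorem}[\bf Large gap universality]\label{thm1}
Let $\xi_1,\dots,\xi_r$ be subgaussian. If $s=s_n\to\infty$ and $s=o(n^{r+1})$, then
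\begin{equation}\label{main}
\Prob(n\lambda_{\min}>s)=\exp\Big(-\Big(\frac\beta2a_r+o(1)\Big)s^{\frac2{r+1}}\Big),\qquad n\to\infty.
\end{equation}
Conversely, if $\xi_1,\dots,\xi_r$ have the same standardized law and \eqref{main} holds for all such sequences, then this law is subgaussian.
\end{theorem}

We write $A\succ B$ if $A-B$ is positive definite, and $A\succeq B$ if it is positive semi-definite. Conditionally on all other factors, the gap event reads $X_r^*X_r\succ A$ for a matrix $A\succeq0$. Its eigenvalues may be spread over many scales, and we have no control over its eigenvectors. Our second result evaluates the probability of such events. Set
\[
\Psi_k(A)=k\ln\det(I+A/k).
\]

\begin{theorem}[\bf Matrix-valued gaps]\label{thm2}
Let $X$ be an $n\times n$ matrix whose entries are independent copies of a standardized subgaussian variable. Let $k=k_n$ be integers with $k\to\infty$ and $k/n\to0$. The following hold uniformly over deterministic matrices $A\succeq0$ over the same field as $X$.
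\begin{itemize}
\item[(a)] $\Prob(X^*X\succ A)\le\exp\big(-\frac\beta2\min\{\Psi_k(A),k^2\}+o(k^2)\big)$.
\item[(b)] If $\|A\|\le k$ and $\tr A\le k^2$, then $\Prob(X^*X\succ A)=\exp\big(-\frac\beta2\tr A+o(k^2)\big)$.
\end{itemize}
\end{theorem}

\begin{remark}
The condition $s=o(n^{r+1})$ cannot be relaxed to $s=O(n^{r+1})$. If $|\xi_j|=1$, Hadamard's inequality gives $\lambda_{\min}\le n^r$, so the probability in \eqref{main} vanishes for $s\ge n^{r+1}$.
\end{remark}

\begin{remark}
Theorem \ref{thm1} covers products of random sign matrices, and the rate does not depend on the subgaussian constant. In contrast, large deviations of the largest eigenvalue of subgaussian matrices are in general not universal \cite{AGH}. We only treat the leading term, and make no claim about the universality of the subleading terms in \cite{CGS,CLM}.
\end{remark}

\paragraph{Outline.}
In Section \ref{sec2}, we turn $X^*X\succ A$ into a recursion in the columns of $X$. The upper and lower bounds in Theorem \ref{thm2} are proved in Sections \ref{sec3} and \ref{sec4}. The lower bound is delicate because a single stray eigenvalue destroys the gap. To prevent this, we combine the barrier method of Batson, Spielman and Srivastava \cite{BSS} (see also \cite{SV}), a discrete version of F\"ollmer's drift (see \cite{Leh}), and Kashin representations \cite{LV}. In Section \ref{sec5}, we replace the factors one by one by invariant matrices and deduce \eqref{main}. The converse is proved in Appendix \ref{app}.

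\section{A recursion in the columns}\label{sec2}

\subsection{Conventions and concentration estimates}

In Sections \ref{sec2}--\ref{sec4}, the constants $C,c>0$ depend only on the entry law. All other auxiliary constants are fixed before $n\to\infty$, estimates are meant for $n$ large, and $o(\cdot)$ is uniform in $A$. We write $P_U$ for the orthogonal projection onto $U$, and $x$ for a column of $X$. The \emph{real coordinates} of $x$ are the $\beta n$ real and imaginary parts of $\sqrt\beta x$; they are independent and standardized.

We have $\E e^{\operatorname{Re}v^*x}\le e^{C|v|^2}$. For Hermitian $\Theta$, the Hanson--Wright inequality \cite{RV} states that
\begin{align}
&\Prob(|x^*\Theta x-\tr\Theta|>u)\le2\exp\big(-c\min\{u^2/\|\Theta\|_{\HS}^2,\,u/\|\Theta\|\}\big),\label{HW1}\\
&\E\exp(x^*\Theta x-\tr\Theta)\le\exp(C\|\Theta\|_{\HS}^2)\qquad\text{if }\|\Theta\|\le c.\label{HW2}
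\end{align}
Let $X'$ consist of $m$ columns of $X$, and let $P$ be a fixed projection of rank $d\ge m$. Applying \eqref{HW1} to $|PX'v|^2$, for $v$ in a $\frac14$-net of the unit sphere, gives
\begin{equation}\label{block}
\Prob\big(\|X'^*PX'-dI\|>C\sqrt{md}\big)\le e^{-m}.
\end{equation}
We also need the matrix deviation inequality \cite{LMPV}. For a real matrix $Z$ with $m$ independent isotropic subgaussian rows and a bounded set $S$, it says that $\sup_{v\in S}\big||Zv|-\sqrt m|v|\big|$ is at most $C(w(S)+u\sup_{v\in S}|v|)$ with probability at least $1-e^{-u^2}$, where $w$ is the Gaussian width. Applying it to an ellipsoid, separately for real and imaginary parts, we get for every fixed matrix $T$
\begin{equation}\label{dev}
\E\|TX'\|^2\le\big(\sqrt m\|T\|+C\|T\|_{\HS}\big)^2.
\end{equation}

\subsection{The recursion}

Write $A=R^*R$, where $R$ has columns $\rho_1,\dots,\rho_n$. In Sections \ref{sec2}--\ref{sec4}, $X_t$ and $R_t$ denote the first $t$ columns of $X$ and $R$, and we always write $d=n-t$. If $X_t$ has full rank, let $P_t$ be the projection onto $(\ran X_t)^\perp$, and put
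\[
T_t=R_t(X_t^*X_t)^{-1}X_t^*,\qquad H_t=T_tT_t^*.
\]
Then $X^*X\succ A$ if and only if $X$ is invertible and $H_n\prec I$. Let $x$ be column $t+1$ of $X$, and set
\[
\rho=\rho_{t+1},\qquad\sigma=|P_tx|^2,\qquad y=\rho-T_tx.
\]
The matrix $T_t$ is characterized by $T_tX_t=R_t$ and $T_tP_t=0$. It follows that, if $\sigma>0$,
\begin{equation}\label{rec}
T_{t+1}=T_t+\frac{y(P_tx)^*}{\sigma},\qquad H_{t+1}=H_t+\frac{yy^*}{\sigma},\qquad P_{t+1}=P_t-\frac{P_txx^*P_t}{\sigma}.
\end{equation}
In particular $H_t$ is increasing, and $T_{t'}(I-P_t)=T_t$ for $t'\ge t$. If $\rho_{t+1}=\dots=\rho_{t+m}=0$ and $X'$ consists of the next $m$ columns, we find in the same way
\begin{equation}\label{recblock}
H_{t+m}=H_t+T_tX'(X'^*P_tX')^{-1}X'^*T_t^*.
\end{equation}

\subsection{Spread subspaces}

A subspace is \emph{$(\eta,\vartheta)$-spread} if $\sum_{i\in J}|v_i|^2\le\eta|v|^2$ for all its vectors $v$ and all index sets with $|J|\le\vartheta n$. The same bound then holds in real coordinates.

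\begin{lemma}\label{spread}
For each $\eta\in(0,1)$ there are $c_\eta\in(0,\frac14)$ and $\vartheta,c'>0$ with the following property. Let $d_1=\lfloor c_\eta n\rfloor$, $t_1=n-d_1$, $V=\ran P_{t_1}$ and $1\le j\le n$. The probability that $X_{t_1}$ has full rank and $V$ has no $(\eta,\vartheta)$-spread subspace of codimension less than $j$ is at most $e^{-c'jn}$.
\end{lemma}

\begin{proof}
Fix a subspace $F$ of dimension at most $j$ and put $e_t=\tr(P_FP_t)$. By \eqref{rec}, $e_t-e_{t+1}=|P_FP_tx|^2/\sigma$. For $t<t_1$, set $D_t=|P_FP_tx|^2\one_{\sigma\le2d}$ and $\lambda_t=c_1d_1/d$, with $c_1$ a small constant. If $e_t\ge\eta j/4$, then \eqref{HW1} and \eqref{HW2} give
\[
\E[e^{-\lambda_tD_t}\mid X_t]\le e^{-\lambda_t\eta j/8}+2e^{-cd}\le e^{-\lambda_t\eta j/16}.
\]
The last step uses $\eta j/4\le e_t\le d$ and $c_1c_\eta/2\le\lambda_t\le c_1$.

We have $\sum\lambda_tD_t\le2c_1d_1\sum(e_t-e_{t+1})\le2c_1d_1j$. On the other hand, $\sum\lambda_t\eta j/16\ge3c_1d_1j$ if $c_\eta$ is small, because the harmonic series diverges. Markov's inequality for the resulting supermartingale yields
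\begin{equation}\label{fixedF}
\Prob\big(X_{t_1}\text{ has full rank},\ \tr(P_FP_{t_1})\ge\eta j/4\big)\le e^{-c_1d_1j}.
\end{equation}

On the event in the lemma, we can successively choose orthonormal $v_1,\dots,v_j\in V$, each of which has mass larger than $\eta$ on some $\lfloor\vartheta n\rfloor$ coordinates. Fix a $\frac12$-net of the unit sphere on each such set of coordinates. The union of these nets contains vectors $z_i$ with $|z_i^*v_i|^2\ge\eta/4$, so their span $F$ satisfies $\tr(P_FP_{t_1})\ge\eta j/4$. For small $\vartheta$, the union has at most $\binom{n}{\lfloor\vartheta n\rfloor}5^{2\vartheta n}\le e^{c_1d_1/2}$ elements. A union bound in \eqref{fixedF} completes the proof.
\end{proof}

\section{The upper bound}\label{sec3}

In this section we prove Theorem \ref{thm2}(a). Write $\Psi=\Psi_k$. Fix $\eps\in(0,\frac12)$ and a large integer $L$, and let $t_0=n-Lk$. After multiplying $A$ by a scalar in $(0,1]$, we may assume $\Psi(A)\le k^2$.

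The logarithm of a principal minor of $I+A/k$ is a submodular function of the index set. If we order the columns greedily, its increments are therefore non-increasing, and
\begin{equation}\label{greedy}
\Psi(R_{t_0}R_{t_0}^*)\ge\frac{t_0}{n}\Psi(A).
\end{equation}

\subsection{The first $n-Lk$ columns}

For $t\le t_0$, define
\[
N_t=dH_t+\sum_{t<\tau\le t_0}\rho_\tau\rho_\tau^*,\qquad z_d=2k^2+8\ln d.
\]
The matrix $N_t$ is close to a martingale. To keep it of moderate size, let $\kappa_0=1$, and let $\kappa_{t+1}$ be the largest $\kappa\le\kappa_t$ with $\Psi(\kappa N_{t+1})\le z_{d-1}$. Put $Z_t=\Psi(\kappa_tN_t)$.

\begin{lemma}\label{far}
For $L$ large and $\lambda\in[\frac14,1]$,
\[
\E[e^{-\lambda Z_{t_0}};X_{t_0}\text{ has full rank}]\le2\exp(-\lambda Z_0+CL^{-1/3}k^2).
\]
\end{lemma}

\begin{proof}
Condition on $X_t$ and multiply $R$ by $\sqrt{\kappa_t}$. Let $B=N_t-H_t-\rho\rho^*$ and $J=(kI+B)^{-1/2}$, and set
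\[
v=(k/d)^{1/3},\quad\alpha=|J\rho|^2,\quad\bar\alpha=\min\{\alpha,1\},\quad\zeta=JT_tx,\quad\mu=\E|\zeta|^2=\tr JH_tJ.
\]
Since $B\succeq(d-1)H_t$, we have
\[
\|JH_tJ\|\le\frac1{d-1},\qquad\mu\le\frac{Z_t}{k(d-1)}\le\frac{z_d}{k(d-1)}\le\frac v4.
\]
By \eqref{rec}, $N_{t+1}=B+\theta yy^*$ with $\theta=(d-1)/\sigma$. Hence
\[
\Delta:=\frac{\Psi(N_{t+1})-\Psi(N_t)}{k}\ge\ln(1+\theta|J\rho-\zeta|^2)-\ln(1+\alpha)-\mu.
\]
The Hessian of $w\mapsto\ln(1+|w|^2)$ is $2I+O(\min\{1,|w|^2\})$. Also, for $u\ge0$,
\[
\ln(1+u)-\ln(1+\theta u)\le(\theta^{-1}-1)_+\min\{u,1\}.
\]
With $\mathcal B=\{\sigma>(1+v)(d-1)\}\cup\{|\zeta|^2>v\}$, these two facts give
\[
\Delta\ge-Cv\bar\alpha-\frac{2\operatorname{Re}(J\rho)^*\zeta}{1+\alpha}+(|\zeta|^2-\mu)-C(\bar\alpha+v)|\zeta|^2-C\one_{\mathcal B}\Big(|\zeta|^2+\frac\sigma d\Big).
\]

We estimate $\E e^{-\lambda k\Delta}$ by H\"older's inequality over the four random terms. By the subgaussian bound and \eqref{HW2}, the first three contribute at most
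\[
Ck^2\bar\alpha/d,\qquad Ck^2\mu/d,\qquad Ck(\bar\alpha+v)\mu
\]
to its logarithm. By \eqref{HW1}, $\Prob(\mathcal B)\le4e^{-cv^2d}$. By Cauchy--Schwarz and \eqref{HW2}, the fourth term thus contributes at most $2e^{-cv^2d+Ck}$. Since $v^2d\ge L^{1/3}k$, we obtain
\[
\ln\E e^{-\lambda k\Delta}\le Ckv(\mu+\bar\alpha)+e^{-cv^2d}.
\]

The right hand side has a deterministic bound $\epsilon_t$ with $\sum_t\epsilon_t\le CL^{-1/3}k^2$. For the term with $\mu$, this follows from $\mu\le z_d/(k(d-1))$. For the term with $\bar\alpha$, note that in terms of the original $R$,
\[
\alpha\le\alpha_t:=\rho^*\Big(kI+\sum_{t+1<\tau\le t_0}\rho_\tau\rho_\tau^*\Big)^{-1}\rho,\qquad\sum_t\ln(1+\alpha_t)=\frac{Z_0}{k}\le k.
\]
Consequently $\E[e^{-\lambda Z_{t+1}};\sigma>0\mid X_t]\le e^{\epsilon_t}e^{-\lambda Z_t}+e^{-\lambda z_{d-1}}$. The lemma follows by iteration, since $\sum_{d\ge2}e^{-\lambda z_d}\le e^{-\lambda Z_0}$.
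\end{proof}

\subsection{A Gaussian bound for one column}

\begin{lemma}\label{fourier}
Given $K\ge1$ and $\eps'>0$, there is $\eta>0$ such that the following holds for every fixed $\vartheta>0$. Let $P'$ be the projection onto an $(\eta,\vartheta)$-spread subspace of dimension at most $d\le Kk$. Let $D$ be a matrix with
\[
\|D\|^2\le K,\qquad\|D\|_{\HS}^2\le Kk,\qquad\|D(I-P_U)\|_{\HS}^2\le\eta k
\]
for some $(\eta,\vartheta)$-spread subspace $U$. Then, for every $\lambda\in[0,1)$ and every vector $w$,
\[
\E\Big[e^{\frac\beta2(\lambda|P'x|^2-|Dx-w|^2)};|P'x|^2\le Kk\Big]\le e^{\eps'k}\big((1-\lambda)^d\det(I+DD^*)\big)^{-\beta/2}.
\]
\end{lemma}

\begin{proof}
Passing to real coordinates, it suffices to treat $\beta=1$, with $K$ and $\eta$ doubled. Put $D_0=D(I-P_U)$. Project $Dx-w$ away from the eigenvectors of $D_0D_0^*$ with eigenvalue above $\frac14$, of which there are at most $4\eta k$. This increases the left hand side, and it changes the determinant by a factor at most $(1+K)^{4\eta k}$. We may thus assume $\|D_0\|^2\le\frac14$.

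Let $g$ and $h$ be independent standard Gaussian vectors, with $g$ in $\ran P'$. Put $\theta=\sqrt\lambda g$ and $\tau=D^*h$. If $|P'x|^2\le Kk$, then
\[
e^{\lambda|P'x|^2/2}\le2\,\E_g[e^{\theta\cdot x};|g|^2\le4Kk],\qquad e^{-|Dx-w|^2/2}=\E_he^{ih\cdot(Dx-w)}.
\]
The inequality is Markov's inequality for the tilted Gaussian $g+\sqrt\lambda P'x$. So the expectation in the lemma is at most
\[
2\,\E_{g,h}\Big[\prod_j\big|\E e^{(\theta_j+i\tau_j)x_j}\big|;|g|^2\le4Kk\Big].
\]
Each factor is at most $e^{C\theta_j^2}$. By \eqref{HW1}, we can therefore choose $K'=K'(K)$ such that the region $|\tau|^2>K'k$ contributes at most $e^{-Kk}$, which is less than $\det(I+DD^*)^{-1/2}$.

Suppose now that $|\tau|^2\le K'k$, and let $\delta$ be small. If $|\theta_j|,|\tau_j|\le\delta$, the $j$-th factor is at most $\exp(\frac12(\theta_j^2-\tau_j^2)+C\delta(\theta_j^2+\tau_j^2))$. The other indices form a set $J$ of size $O(k)\le\vartheta n$. Hence
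\[
\sum_{j\in J}\theta_j^2\le\eta|\theta|^2,\qquad\sum_{j\in J}\tau_j^2\le2\eta|\tau|^2+2|D_0^*h|^2.
\]
The product is therefore at most
\[
\exp\Big(\tfrac12|\theta|^2-\tfrac12|\tau|^2+|D_0^*h|^2+C(\delta+\eta)(K+K')k\Big).
\]
We have $\E e^{|\theta|^2/2}\le(1-\lambda)^{-d/2}$. The integral over $h$ equals
\[
\det(I+DD^*-2D_0D_0^*)^{-1/2}\le e^{2\eta k}\det(I+DD^*)^{-1/2}.
\]
It remains to take $\delta$ and $\eta$ small.
\end{proof}

\subsection{The last $Lk$ columns}

Choose $K\ge(L+3)/\eps$ so large that $\Prob(\sigma>Kk\mid X_t)\le e^{-(L+3)k/\eps}$ whenever $d\le Lk$. Take $\eta$ from Lemma \ref{fourier} with $\eps'=\eps/L$, and apply Lemma \ref{spread} with $\eta/4$. Outside an event of probability at most $e^{-k^2}$, we have an orthogonal decomposition $V=U\oplus E$, where $U$ is $(\eta/4,\vartheta)$-spread and $\dim E\le\eps\eta k/(2K)$.

Condition on such an $X_{t_0}$ with $H_{t_0}\prec I$, and multiply $R$ by $\sqrt{(1-\eps)\kappa_{t_0}}$. On the gap event we now have $H_t\preceq(1-\eps)I$ for all $t$. For $t\in\{t_0,t_1\}$, concavity of the logarithm gives
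\[
k\ln(1+d/k)\tr H_t\le\Psi(dH_t)\le z_d.
\]
Thus $\tr H_{t_0}\le3k$ and $\tr H_{t_1}=o(k)$. Each increment of $H_t$ has rank one, so $\tr H_t\le(L+3)k$ as long as $H_t\prec I$.

Put $\ell_t=-\ln\det(I-H_t)$ and
\[
M_t=\one_{H_t\preceq(1-\eps)I}\exp\Big(-\frac\beta2d\,\ell_t+\frac{4Kk}{\eta}\tr(P_EP_t)\Big),\qquad t_0\le t\le n,
\]
with $M_t=0$ if $X_t$ does not have full rank. We claim that
\begin{equation}\label{super}
\E[M_{t+1}\mid X_t]\le e^{2\eps'k}M_t.
\end{equation}

Assume $M_t>0$. Let $D=(I-H_t)^{-1/2}T_t$, $w=(I-H_t)^{-1/2}\rho$ and $q=|Dx-w|^2$. Then $\det(I+DD^*)=e^{\ell_t}$, and by \eqref{rec},
\[
\frac{M_{t+1}}{M_t}\le\one_{q<\sigma}\,e^{\frac\beta2\ell_t}\Big(1-\frac q\sigma\Big)^{\frac\beta2(d-1)}\exp\Big(-\frac{4Kk}{\eta\sigma}|P_EP_tx|^2\Big).
\]
Since $\ell_t\le(L+3)k/\eps$, the event $\sigma>Kk$ contributes at most $1$ to the expectation.

We split the remaining event according to the value $j$ of $\max\{\lceil\sigma\rceil,d\}$. Put $p=d-1$ and $\lambda=1-d/j$. From $u^p\le(p/e)^pe^u$ and $\lambda(\sigma-j+1)\ge0$, we get
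\[
\Big(1-\frac q\sigma\Big)^p\le\Big(1-\frac qj\Big)^p\le\Big(\frac p{ej}\Big)^pe^{j-q}\le\Big(\frac p{ej}\Big)^pe^{d+1}e^{\lambda\sigma-q}.
\]
Let $P'$ be the spectral projection of $P_tP_EP_t$, within $\ran P_t$, for the interval $[0,\eta/4]$. Its range is $(\eta,\vartheta)$-spread, and
\[
\tfrac\beta2\lambda\sigma-\tfrac4\eta|P_EP_tx|^2\le\tfrac\beta2\lambda|P'x|^2.
\]
Moreover $T_t(I-P_U)=T_{t_1}+T_tP_E$, so that
\[
\|D(I-P_U)\|_{\HS}^2\le\eps^{-1}(\tr H_{t_1}+\dim E)\le\eta k.
\]
By Lemma \ref{fourier}, each value of $j$ contributes at most
\[
e^{\eps'k}\Big[\Big(\frac p{ej}\Big)^pe^{d+1}\Big(\frac jd\Big)^d\Big]^{\beta/2}\le e^{\eps'k}e^2j.
\]
Summing over $j\le Kk+1$ proves \eqref{super}.

On the gap event we have $M_n\ge1$. Also $Lk\,\ell_{t_0}\ge Lk\tr H_{t_0}\ge(1-\eps)Z_{t_0}$. Thus \eqref{super} bounds the conditional gap probability by $\exp(-\frac\beta2(1-\eps)Z_{t_0}+4\eps k^2)$. With Lemma \ref{far} and \eqref{greedy}, we obtain
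\[
\Prob(X^*X\succ A)\le e^{-k^2}+2\exp\Big(-\frac\beta2(1-\eps)\frac{t_0}n\Psi(A)+(4\eps+CL^{-1/3})k^2\Big).
\]
Since $\eps$ and $L$ are arbitrary, Theorem \ref{thm2}(a) follows.

Under the assumptions of (b), $\Psi_{Mk}(A)\ge\tr A-k^2/(2M)$ for each fixed integer $M$. Applying (a) with $Mk$ in place of $k$ gives the upper bound in (b).

\section{The lower bound}\label{sec4}

We now assume $\|A\|\le k$ and $\tr A\le k^2$. We order the columns so that $|\rho_t|$ is non-increasing. Then $|\rho_t|^2\le2k^2/n=o(k)$ for $t\ge n/2$.

\subsection{Typical behaviour of the first columns}

\begin{lemma}\label{typical}
Let $L$ be large and $Lk\le d\le n/2$. There is an event $\mathcal G$ of probability $1-o(1)$ on which $X_t$ has full rank, such that
\[
\E[\tr H_t;\mathcal G]\le(1+o(1))\frac{\tr A}d,\qquad\E[\|H_t\|;\mathcal G]\le\frac{Ck}d.
\]
\end{lemma}

\begin{proof}
By \eqref{HW1}, with probability $1-o(1)$ we have $\sigma\ge d-d^{2/3}$ at every step with $d\ge k$. Let $\tau_t$ be the expectation of $\tr H_t$ on the event that this holds up to time $t$. Since $\E[|y|^2\mid X_t]=|\rho|^2+\tr H_t$, we have
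\[
(d-1)\tau_{t+1}\le(1+Cd^{-4/3})\,d\tau_t+(1+Cd^{-1/3})|\rho|^2.
\]
This proves the first bound, in fact for all $d\ge k$.

For the second bound, let $m_0=\lfloor c_0n\rfloor$ with $c_0$ small. Split $R_t$ into a bounded number of matrices with at most $m_0$ non-zero columns each. Since $T_t$ is linear in $R_t$, it suffices to treat each of them. After permuting the first $t$ columns, we may thus assume $\rho_\tau=0$ for $\tau>m_0$. By \eqref{block}, $\|H_{m_0}\|\le2k/n$ with probability $1-o(1)$.

From time $m_0$ on, we add blocks of $m=\lceil\theta d\rceil$ columns, where $\theta=\sqrt{k/d}$ and $d$ is the current number of remaining columns. By \eqref{block}, with probability $1-o(1)$ all blocks satisfy $X'^*P_tX'\succeq(1-C\sqrt\theta)dI$. By \eqref{dev},
\[
\E[\|T_tX'\|^2\mid X_t]\le(1+\sqrt\theta)m\|H_t\|+C\theta^{-1/2}\tr H_t.
\]
Let $h_t$ be the expectation of $d\|H_t\|$ on the event that all the above conditions hold up to time $t$. Then \eqref{recblock} and the first bound give
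\[
h_{t+m}\le(1+C\theta^{3/2})h_t+C\theta^{-1/2}k^2/d=(1+C\theta^{3/2})h_t+Ck\theta^{3/2}.
\]
A dyadic range of $d$ contains $O(1/\theta)$ blocks, so the sum of $\theta^{3/2}$ over all blocks is bounded. Hence $h_t\le Ck$ at the end of each block. Intermediate times are covered by the monotonicity of $H_t$.
\end{proof}

\subsection{Imitating a Gaussian vector}

Let $\pi$ be the law of $x$, and let $\KL$ denote relative entropy.

\begin{lemma}\label{simulate}
Given $K\ge1$ and $\eps'>0$, there is $\eta>0$ such that the following holds for every fixed $\vartheta>0$. Let $U$ be $(\eta,\vartheta)$-spread with $\dim U\le Kk$. Let $\Gamma$ act on $U$ with $K^{-1}I\preceq\Gamma\preceq KI$, and let $b\in U$ with $|b|^2\le Kk$. Then there is a law $\nu$ for $x$ with
\[
\KL(\nu|\pi)\le\frac\beta2\big(\tr(\Gamma-I-\ln\Gamma)+|b|^2\big)+\eps'k,
\]
such that $z=P_Ux-b$ satisfies, for every $\Omega\succeq0$ on $U$ and every $u>0$,
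\begin{equation}\label{sim}
\nu\big(|z^*\Omega z-\tr\Omega\Gamma|>\eps'k\|\Omega\|\big)\le\eps',\qquad\nu\big(z^*\Omega z>u\tr\Omega\Gamma\big)\le\frac2u+\eps'.
\end{equation}
\end{lemma}

\begin{proof}
We work in real coordinates. Let the columns of $Q$ form an orthonormal basis of $U$. We take an integer $B$ large in terms of $K$ and $\eps'$, and then $\eta$ small.

\emph{Blocks.} Assign the coordinates independently and uniformly to $B$ blocks, and let $Q_j$ consist of the rows of $Q$ in block $j$. For a unit vector $v$, the coordinates of $Qv$ larger than $(\vartheta n)^{-1/2}$ in modulus carry mass at most $\eta$. Hoeffding's inequality for the other coordinates gives $\big||Q_jv|^2-1/B\big|\le2\eta$, except with probability $2e^{-2\eta^2\vartheta n}$. A $\frac14$-net of the sphere has $e^{O(k)}$ points. So we can fix a partition with $\|Q_j^*Q_j-I/B\|\le4\eta$ for all $j$.

\emph{Means.} Every $w$ with $|w|^2=O(k)$ can be written as $w=Q_j^*\theta$ with
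\begin{equation}\label{kashin}
|\theta|^2\le|w|^2/(B^{-1}-5\eta),\qquad|\theta|_\infty\le C'\sqrt{k/n},
\end{equation}
for a fixed constant $C'$. Indeed, let $v$ be a unit vector, and let $a$ be obtained from $Q_jv$ by deleting the large coordinates. Then $|a|^2\ge B^{-1}-5\eta$, so a multiple $\theta$ of $a$ satisfies \eqref{kashin} and $v\cdot Q_j^*\theta\ge|w|$. The image of the convex set \eqref{kashin} under $Q_j^*$ therefore contains the ball of radius $|w|$.

Tilt each coordinate in block $j$ exponentially so that its mean becomes $\theta_i=o(1)$. The tilted coordinates have variance $1+o(1)$ and bounded fourth moments. The relative entropy of this tilt is $(\frac12+o(1))|\theta|^2$.

\emph{Drift.} Let $J(u)=(\Gamma-I)(I+u(\Gamma-I))^{-1}$ and $J_j=J((j-1)/B)$. We sample the blocks $x^{(1)},\dots,x^{(B)}$ in order, starting from $z_0=0$. At step $j$, put $w_j=(J_jz_{j-1}+b)/B$. If $|w_j|^2\le K'k$, we tilt block $j$ so that $Q_j^*x^{(j)}$ has conditional mean $w_j$. Otherwise we do not tilt it. In both cases we set
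\[
\zeta_j=Q_j^*\big(x^{(j)}-\E[x^{(j)}\mid\text{past}]\big),\qquad z_j=(I+J_j/B)z_{j-1}+\zeta_j.
\]
This defines $\nu$. We have $z_B=z$ unless some block was left untilted.

The $\zeta_j$ are martingale differences. Their conditional covariances lie between $(1\pm5B\eta)I/B$. Thus $z_j$ is centered, and its covariance lies between $(1\pm5B\eta)C_j$, where
\[
C_0=0,\qquad C_j=(I+J_j/B)^2C_{j-1}+I/B.
\]
This is a consistent scheme for $C'=2JC+I$, which is solved by $C(u)=u(I+u(\Gamma-I))$. All these matrices commute, so the scheme converges as $B\to\infty$ at a rate depending only on $K$. We have
\[
C(1)=\Gamma,\qquad\int_0^1J(u)^2C(u)\,du=\Gamma-I-\ln\Gamma.
\]
By the chain rule, $\KL(\nu|\pi)\le\frac12(1+6B\eta)B\sum_j\E|w_j|^2$, and the entropy bound follows. Since $\E|w_j|^2=O(k)$, we can choose $K'$ such that all blocks are tilted with probability at least $1-\eps'/2$. The second bound in \eqref{sim} is then Markov's inequality.

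Finally, $z_B=\sum_jL_j\zeta_j$ with bounded deterministic matrices $L_j$. Let $\|\Omega\|\le1$ and expand $z_B^*\Omega z_B$. The mixed terms have second moments $O(k)$. The diagonal terms have conditional variances $O(k)$, and the sum of their conditional means lies between $(1\pm5B\eta)\tr\Omega C_B$. Chebyshev's inequality gives the first bound in \eqref{sim}.
\end{proof}

\subsection{Keeping all eigenvalues below a barrier}

Fix $\eps\in(0,\frac14)$ and an integer $L\ge C/\eps^2$. Put
\[
t_0=n-Lk,\qquad\eps_1=\eps/L,\qquad K_1=2e^{2L/\eps_1}.
\]
Next choose, in this order, $\gamma$ small, $K=(K_1+L+2)/\gamma$, and $\eps'$ small. Take $\eta$ from Lemma \ref{simulate}, and take $t_1$ and $V$ from Lemma \ref{spread}, applied with $\eta/4$ and $j=1$.

By Lemmas \ref{spread} and \ref{typical} and Markov's inequality, with probability at least $\eps/4$ the matrix $X_{t_0}$ has full rank and
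\begin{equation}\label{start}
V\text{ is }(\tfrac\eta4,\vartheta)\text{-spread},\quad\|H_{t_1}\|\le\sqrt{k/n},\quad\|H_{t_0}\|\le\eps,\quad Lk\tr H_{t_0}\le(1+2\eps)\tr A.
\end{equation}
We condition on this event. The barrier is $u_t=1-\eps+(t-t_0)\delta$, where $\delta=2\sqrt\gamma/(\eps_1k)$, so that $u_n\le1$. When $H_t\prec u_tI$, set
\[
\Phi_t=\tr H_t(u_tI-H_t)^{-1},\qquad\ell_t=-\ln\det(I-H_t/u_t)\le\Phi_t.
\]
By \eqref{start}, $\Phi_{t_0}\le k$ and $Lk\,\ell_{t_0}\le(1+C\eps)\tr A$.

\begin{lemma}\label{step}
Suppose that $t_0\le t<n$, $H_t\prec u_tI$ and $\Phi_t\le K_1k$. There is a number $g\ge0$, depending on $X_t$, such that with conditional probability at least $\exp(-\frac\beta2(\ell_t-dg)-2\eps_1k)$ we have $\sigma>0$ and
\[
H_{t+1}\prec u_{t+1}I,\qquad\ell_{t+1}\le\ell_t+g,\qquad\Phi_{t+1}+k\le\Big(1+\frac2{\eps_1k}\Big)(\Phi_t+k).
\]
\end{lemma}

\begin{proof}
Take a singular value decomposition $T_t/\sqrt{u_{t+1}}=\sum\sqrt{\lambda_i}\,e_if_i^*$, where $0\le\lambda_i<1$. Put $y_i=e_i^*y/\sqrt{u_{t+1}}$ and
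\[
q_0=\sum\lambda_i,\qquad q_1=\sum\frac{|y_i|^2}{1-\lambda_i},\qquad q_2=\sum\frac{|y_i|^2}{(1-\lambda_i)^2},\qquad\Phi'=\sum\frac{\lambda_i}{(1-\lambda_i)^2}.
\]
Note that $q_0\le K_1k$. Let $w=q_0+\eps_1k$ and $g=\ln(1+w/d)$.

If $q_1<\sigma$, then $H_{t+1}\prec u_{t+1}I$. The rank one update formulas, and the convexity of $\tr H_t(uI-H_t)^{-1}$ in $u$, then give
\[
\ell_{t+1}\le\ell_t+\ln\frac{\sigma}{\sigma-q_1},\qquad\Phi_{t+1}\le\Phi_t-\delta\Phi'+\frac{q_2}{\sigma-q_1}.
\]
The three conclusions therefore hold on the event
\begin{equation}\label{target}
\sigma\ge d+w-\tfrac14\eps_1k,\qquad q_1\le q_0+\tfrac14\eps_1k,\qquad q_2\le\Phi_t+k+\sqrt\gamma\,\Phi'.
\end{equation}

To bound the probability of \eqref{target}, let $U$ be the orthogonal sum of $\ran P_t$ and the span of those $f_i$ with $\lambda_i\ge\gamma$. Then $\dim U\le Kk$. Since $T_t(I-P_{t_1})=T_{t_1}$, every unit vector of $U$ is within distance $\sqrt{2/\gamma}\,\|T_{t_1}\|=o(1)$ of $V$. Hence $U$ is $(\eta,\vartheta)$-spread. We apply Lemma \ref{simulate} with the following data.
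\begin{itemize}
\item On $f_i$ with $\lambda_i\ge\gamma$, let $\Gamma=\max\{1-\lambda_i,\gamma\}$ and $f_i^*b=e_i^*\rho/\sqrt{\lambda_iu_{t+1}}$. Then $y_i=-\sqrt{\lambda_i}f_i^*z$. This part of $b$ has squared norm $o(k)$.
\item On $\ran P_t$, let $\Gamma=1+w/d$ and $P_tb=0$ if $d\ge\gamma k$. If $d<\gamma k$, let $\Gamma=1$ and choose $P_tb$ with $|P_tb|^2=w$.
\end{itemize}
The first item contributes at most $\ell_t-q_0+o(k)$ to $\tr(\Gamma-I-\ln\Gamma)+|b|^2$. The second contributes $w-dg$ or $w$. In the latter case $dg\le\eps_1k/4$, because $\gamma$ is small. Thus
\begin{equation}\label{cost}
\KL(\nu|\pi)\le\tfrac\beta2(\ell_t-dg)+\tfrac32\eps_1k\le(K_1+1)k.
\end{equation}

By \eqref{sim}, the following hold on an event $\mathcal E$ with $\nu(\mathcal E)\ge1-4\sqrt\gamma-5\eps'$.
\begin{itemize}
\item The first inequality in \eqref{target} holds.
\item The indices with $\gamma\le\lambda_i\le1-\gamma$ contribute at most $\sum\lambda_i+\eps'k/\gamma$ to $q_1$ and at most $\sum\lambda_i/(1-\lambda_i)+\eps'k/\gamma^2$ to $q_2$, the sums being over these indices.
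\item The indices with $\lambda_i>1-\gamma$ contribute at most $\sqrt\gamma\,\Phi_t$ to $q_1$ and at most $\sqrt\gamma\,\Phi'$ to $q_2$.
\end{itemize}
The entropy inequality $\ln\pi(\mathcal E)\ge-(\KL(\nu|\pi)+1)/\nu(\mathcal E)$ and \eqref{cost} give
\[
\pi(\mathcal E)\ge\exp\big(-\tfrac\beta2(\ell_t-dg)-\tfrac74\eps_1k\big)\ge e^{-(K_1+2)k}.
\]

It remains to treat the indices with $\lambda_i<\gamma$. By \eqref{HW1},
\[
\pi\Big(\sum_{\lambda_i<\gamma}\lambda_i(|f_i^*x|^2-1)>\frac{\eps_1k}{20}\Big)\le2e^{-c\eps_1^2k/(\gamma K_1)}\le e^{-(K_1+3)k}.
\]
Remove this event from $\mathcal E$. Since $|\rho|^2=o(k)$, these indices then contribute at most $\sum_{\lambda_i<\gamma}\lambda_i+\eps_1k/10$ to each of $q_1$ and $q_2$. Adding the three groups of indices gives \eqref{target}.
\end{proof}

We apply Lemma \ref{step} for $t=t_0,\dots,n-1$. The bound $\Phi_t\le K_1k$ is preserved, by the choice of $K_1$. Since $(\ell_t-dg)+(d-1)\ell_{t+1}\le d\ell_t$, backward induction shows that all steps from time $t$ on succeed with conditional probability at least $\exp(-\frac\beta2d\ell_t-2\eps_1kd)$. In that case $H_n\prec I$. Therefore
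\[
\Prob(X^*X\succ A)\ge\frac\eps4\exp\Big(-\frac\beta2(1+C\eps)\tr A-2\eps k^2\Big),
\]
which completes the proof of Theorem \ref{thm2}.

\section{The gap probability for products}\label{sec5}

By monotonicity, it suffices to prove \eqref{main} for $s=k^{r+1}$, with integers $k\to\infty$ such that $k/n\to0$. For $r=1$, this is Theorem \ref{thm2}(b) with $A=k^2I/n$. So let $r\ge2$.

Put $K=a_r+1$. For a probability $p$, write
\[
[p]=\min\Big\{K,-\frac{2\ln p}{\beta k^2}\Big\}.
\]
With $\mathcal P=\Prob(n\lambda_{\min}>s)$, we must show that $[\mathcal P]\to a_r$. In this section $C$ depends only on $r$, and ``unitary'' means orthogonal if $\beta=1$. Fix a small $\eps>0$ and an integer $\omega\ge(2K+4)/\eps$, and put
\[
m'=\omega^{r-1}k,\qquad m=Mk,\qquad\varphi(x)=\frac x{1+x/m'},
\]
where $M$ is a fixed integer, large in terms of $\eps$. Note that $\tr A\ge\Psi_m(A)\ge\Psi_{m'}(A)\ge\tr\varphi(A)$.

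\subsection{Invariant factors}

Let $W$ be the $N\times N$ positive definite matrix with density proportional to $e^{-\frac\beta2\tr W}$. It is a Wishart matrix with $N+2/\beta-1$ degrees of freedom. Let $G$ be the left and right unitarily invariant square matrix with $GG^*=W$; for $\beta=2$ it is a Ginibre matrix. The letter $Z$ will denote matrices with independent standardized Gaussian entries.

Translation of the density shows that
\begin{equation}\label{shift}
\Prob(W\succ A)=e^{-\frac\beta2\tr A},\qquad\text{and given }W\succ A,\ W-A\text{ has the law of }W.
\end{equation}
If $Z$ has $m$ rows, then also
\begin{equation}\label{laplace}
\E e^{-\frac\beta2\tr ZAZ^*/m}=e^{-\frac\beta2\Psi_m(A)}.
\end{equation}

For independent copies $G_l$ of size $N$, let $\Pi_l=G_l^{-1}\cdots G_1^{-1}$ and $H^{(N)}_l=\Pi_l\Pi_l^*/N$. Define
\[
F_N=\Prob(\|H_r^{(N)}\|<1/s)=\E e^{-\frac\beta2s\tr H^{(N)}_{r-1}},\qquad E_N=\E e^{-\frac\beta2\tr\varphi(sH^{(N)}_{r-1})}\ge F_N.
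\]

Let $p\le N$. The $p\times p$ corner of $W^{-1}$ has the law of $W^{-1}$ in size $p$, by the Schur complement formula. So the first $p$ rows of $G^{-1}$ are distributed as the inverse of a copy of $G$ of size $p$, multiplied on the right by $p$ rows of an independent Haar matrix. By iteration, the $p\times p$ corner of $NH_l^{(N)}$ has the law of $pH_l^{(p)}$. This has two consequences.

First, given the spectrum of $H^{(N)}_l$, the trace of this corner has mean $p\tr H_l^{(N)}$. By Jensen's inequality, $F_N$ decreases to a limit $F_\infty$. For $\beta=2$, we have $F_\infty=F(s)$.

Second, if $Z$ is $m\times N$, then $ZH_l^{(N)}Z^*/m$ has the law of $(ZZ^*/N)^{1/2}H_l^{(m)}(ZZ^*/N)^{1/2}$, which converges to $H_l^{(m)}$ as $N\to\infty$. By \eqref{laplace},
\begin{equation}\label{Fm}
F_m=\lim_{N\to\infty}\E e^{-\frac\beta2\Psi_m(sH_{r-1}^{(N)})}\le\liminf_{N\to\infty}E_N.
\end{equation}

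\subsection{Removing outliers}

Let $f_t(x)=x/(1+tx)$. This function is operator monotone. It also satisfies Rotfel'd's inequality $\tr f_t(A+B)\le\tr f_t(A)+\tr f_t(B)$ for $A,B\succeq0$.

\begin{lemma}\label{crowd}
If $A\succeq0$ and $t\tr A\le\tau k^2$, then with probability at least $1-e^{-Kk^2}$,
\[
t\tr f_t(G^{-1}AG^{-*})\le1+\frac{(2K+2)k}{\sqrt{\ln(1+1/\tau)}}.
\]
\end{lemma}

\begin{proof}
Let $\Lambda=\ln(1+1/\tau)$ and $j=\lceil k/\sqrt\Lambda\rceil$. Let $W'$ be obtained from $W$ by adding $j$ degrees of freedom, and put $B=A^{1/2}W'^{-1}A^{1/2}$. The density of $W'$ is proportional to $(\det W')^{\beta j/2}e^{-\frac\beta2\tr W'}$. By translation,
\[
1\ge\Prob(W'\succ tA/\tau)\ge e^{-\beta k^2/2}\,\E\det(I+tB/\tau)^{\beta j/2}.
\]
So $\ln\det(I+tB/\tau)\le(2K+1)k^2/j$ with the stated probability. The matrix $G^{-1}AG^{-*}$ has the spectrum of $A^{1/2}W^{-1}A^{1/2}$, which differs from $B$ by rank at most $j$. Since $x/(1+x)\le\Lambda^{-1}\ln(1+x/\tau)$, the quantity to be bounded is at most $j+\Lambda^{-1}\ln\det(I+tB/\tau)$.
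\end{proof}

For independent $W_l$ of size $N$, define
\[
A_0=I/N,\qquad A_l=A_{l-1}^{1/2}(W_l^{-1}+I/m)A_{l-1}^{1/2},\qquad\hat F_N=\Prob(\|A_r\|<1/s).
\]

\begin{lemma}\label{repair}
For $M$ and $k$ large, and all $N\ge k$, we have $[E_N]\le[F_N]\le[\hat F_N]\le[E_N]+C\eps$.
\end{lemma}

\begin{proof}
By invariance, the spectra of the $A_l$ form a Markov chain. We may realize it as $A_l=G_l^{-1}A_{l-1}G_l^{-*}+A'_{l-1}/m$, where a prime denotes a unitary conjugate. Then $A_r\succeq H_r^{(N)}$, so $\hat F_N\le F_N$. It remains to prove the last inequality.

Let $t_l=k^{l+1}\omega^{-l}$ for $0\le l<r$, and $t_r=(1+\eps)s$. Restrict to the events $W_l\succ t_lA_{l-1}$ for $1\le l\le r$. By \eqref{shift} and the identity $A^{1/2}(W+tA)^{-1}A^{1/2}=f_t(A^{1/2}W^{-1}A^{1/2})$, we get
\begin{equation}\label{shifted}
\hat F_N\ge\E\Big[\exp\Big(-\frac\beta2\sum_{l=1}^rt_l\tr B_{l-1}\Big);\|B_r\|<1/s\Big],
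\end{equation}
where $B_0=I/N$ and $B_l=f_{t_l}(G_l^{-1}B_{l-1}G_l^{-*})+B'_{l-1}/m$. We have $\|B_l\|\le1/t_l+\|B_{l-1}\|/m$. By induction, $\|B_l\|\le2/t_l$ for $l<r$. Hence $\|B_r\|<1/s$ always holds if $M$ is large.

In the following estimates we discard at most $2r$ events, each of probability at most $e^{-Kk^2}$. First,
\begin{equation}\label{traces}
t_l\tr B_{l-1}\le\eps k^2,\qquad1\le l\le r-1.
\end{equation}
This is clear for $l=1$. If it holds for some $l\le r-2$, then Lemma \ref{crowd} gives $t_l\tr B_l\le(2K+4)k$. Since $t_{l+1}=t_lk/\omega$, it then holds for $l+1$.

Next, let $B_0^\circ=B_0$ and $B_l^\circ=f_{t_l}(G_l^{-1}B^\circ_{l-1}G_l^{-*})$. By operator monotonicity,
\[
D_l:=B_l-B_l^\circ\succeq0,\qquad B^\circ_{r-1}\preceq f_{t_{r-1}}(H^{(N)}_{r-1}).
\]
By Rotfel'd's inequality and \eqref{traces}, for $l<r$,
\[
t_l\tr D_l\le t_l\tr f_{t_l}(G_l^{-1}D_{l-1}G_l^{-*})+k/M.
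\]
Starting from $D_0=0$, Lemma \ref{crowd} gives inductively $t_l\tr D_l\le\delta_lk$, with constants $\delta_l$ which tend to $0$ as $M\to\infty$. Since $sf_{t_{r-1}}(x)=\varphi(sx)$, we obtain for $M$ large
\[
t_r\tr B_{r-1}\le(1+\eps)\tr\varphi(sH_{r-1}^{(N)})+\eps k^2.
\]
Substituting in \eqref{shifted} and using Jensen's inequality, we find $\hat F_N\ge e^{-r\eps k^2}(E_N^{1+\eps}-2re^{-Kk^2})$.
\end{proof}

\begin{lemma}\label{sample}
Let $M$ be large, and let $Z$ have $p\ge m$ rows. For every $A\succeq0$,
\[
\E e^{-\frac\beta2\Psi_{m'}(ZAZ^*/p)}\le e^{-\frac\beta2(1-\eps)\Psi_{m'}(A)}+e^{-Kk^2}.
\]
\end{lemma}

\begin{proof}
Let $Z'$ be $m'\times p$, and let $w_1,\dots,w_{m'}$ be the eigenvalues of $Z'Z'^*/p$. Use \eqref{laplace} with $Z'$, and then integrate over $Z$. The left hand side becomes
\[
\E\prod_j\det(I+w_jA/m')^{-\beta/2}\le\E\exp\Big(-\frac{\beta}{2m'}\Psi_{m'}(A)\sum_j\min\{w_j,1\}\Big).
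\]
The quantity $\Delta=(p\sum(\sqrt{w_j}-1)^2)^{1/2}$ is a $1$-Lipschitz function of $Z'$, and $\E\Delta^2\le p\,\E\sum(w_j-1)^2\le2m'^2$. Moreover $\sum(1-w_j)_+\le2\Delta\sqrt{m'/p}$. By Gaussian concentration, $\sum(1-w_j)_+\le\eps m'$ except with probability $e^{-Kk^2}$.
\end{proof}

\subsection{Replacing the factors}

From now on $X_l$ again denotes the $l$-th factor. Let $p_l(B)=\Prob(\|BX_1^{-1}\cdots X_l^{-1}\|<1)$, where a singular factor counts as failure. Then $\mathcal P=p_r(\sqrt{s/n}\,I)$. With $Y=BX_1^{-1}\cdots X_{l-1}^{-1}$, the event defining $p_l(B)$ is $X_l^*X_l\succ Y^*Y$. We apply Theorem \ref{thm2} conditionally on $Y$, with $m$ in place of $k$.

\paragraph{Lower bound.}
By Theorem \ref{thm2}(b), the conditional probability is at least
\[
e^{-o(k^2)}\big(e^{-\frac\beta2\tr Y^*Y}\one_{\|Y\|^2\le m}-e^{-Kk^2}\big).
\]
By \eqref{shift}, $e^{-\frac\beta2\tr Y^*Y}=\Prob(Y^*W^{-1}Y\prec I\mid Y)$. The condition $Y^*(W^{-1}+I/m)Y\prec I$ implies both this event and $\|Y\|^2\le m$. Hence
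\[
p_l(B)\ge e^{-o(k^2)}\big(\E\,p_{l-1}((W^{-1}+I/m)^{1/2}B)-e^{-Kk^2}\big).
\]
Iterating $r$ times and using Lemma \ref{repair}, we obtain
\begin{equation}\label{lowerP}
[\mathcal P]\le[\hat F_n]+o(1)\le[F_n]+C\eps\le[F_\infty]+C\eps.
\end{equation}

\paragraph{Upper bound.}
Let $G$ have size $m$ and let $Z$ have $m$ rows. By \eqref{shift} and \eqref{laplace}, $e^{-\frac\beta2\Psi_m(Y^*Y)}=\Prob(\|G^{-1}ZY\|^2<m\mid Y)$. Theorem \ref{thm2}(a) therefore gives
\[
p_l(B)\le e^{o(k^2)}\big(\E\,p_{l-1}(G^{-1}ZB/\sqrt m)+e^{-Kk^2}\big).
\]
By iteration, $[\mathcal P]\ge[\mathcal Q]-o(1)$, where
\[
\mathcal Q=\Prob\big(\|G_r^{-1}Z_r\cdots G_1^{-1}Z_1\|^2<nm^r/s\big).
\]
Here $Z_1$ is $m\times n$ and all other factors are $m\times m$.

The law of a product of independent, left and right invariant square matrices does not depend on their order. Indeed, this law is determined by the singular values, and for two factors one can take adjoints. After reordering, \eqref{shift} yields
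\[
\mathcal Q=\E\exp\Big(-\frac\beta2\,\frac s{nm^r}\|Z_r\cdots Z_2\Pi_{r-1}Z_1\|_{\HS}^2\Big).
\]
Bound the trace in the exponent from below by $\Psi_{m'}$. Then remove $Z_r,\dots,Z_2$ and $Z_1^*$ one at a time, using Lemma \ref{sample} and Jensen's inequality. This gives
\begin{equation}\label{upperP}
[\mathcal P]\ge[E_m]-C\eps.
\end{equation}

Finally, \eqref{Fm} and Lemma \ref{repair} show that $[F_\infty]\le[F_m]+C\eps\le[E_m]+C\eps$. Together with \eqref{lowerP} and \eqref{upperP}, this proves that, for $n$ large,
\begin{equation}\label{all}
[\mathcal P],\ [F_\infty]\text{ and }[E_m]\text{ differ by at most }C\eps.
\end{equation}
For $\beta=2$, we have $[F_\infty]\to a_r$ by \eqref{CGS}, and \eqref{main} follows.

\subsection{The real case}

In view of \eqref{all}, the following lemma proves \eqref{main} for $\beta=1$.

\begin{lemma}
For fixed $\eps$ and $M$, the values of $[E_m]$ for $\beta=1$ and $\beta=2$ differ by $o(1)$.
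\end{lemma}

\begin{proof}
We use the theorem of Guionnet and Zeitouni \cite{GZ}, in the normalization of \cite{BGH}. Let $D,D'$ be real diagonal $m\times m$ matrices with uniformly bounded norms and convergent spectral measures, and put
\[
I_\beta(D,D')=\int e^{\frac\beta2m\tr DUD'U^*}dU,
\]
the integral being over Haar measure on $O(m)$ or $U(m)$. Then $\frac2{\beta m^2}\ln I_\beta(D,D')$ has a limit which depends on the two limit measures, but not on $\beta$. By compactness, the limit is continuous and the convergence is uniform on bounded sets.

Let $D_0=I$, and let $D_l$ be the diagonal matrix of eigenvalues of $D_{l-1}^{1/2}W_lD_{l-1}^{1/2}/m$, with $W_l$ of size $m$. Then
\[
E_m=\E e^{-\frac\beta2m\tr g(D_{r-1})},\qquad g(y)=\frac1{M^{r+1}y+M\omega^{1-r}}\le1.
\]
Let $\mathcal R$ be the event that the spectra of $D_1,\dots,D_{r-1}$ lie in $[1/R,R]$. We claim that for each $\delta>0$ there is $R$ such that
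\begin{equation}\label{compact}
\E[e^{-\frac\beta2m\tr g(D_{r-1})};\mathcal R]\ge e^{-\delta m^2}E_m,\qquad\Prob(\mathcal R)\ge e^{-\delta m^2}.
\end{equation}

Choose an absolute constant $K'$ with $\Prob(\tr W>K'm^2)\le e^{-3m^2}$. This is negligible compared with $E_m\ge e^{-m^2}$. For small $\tau>0$, put
\[
V=W+\tau mI,\qquad W^\sharp=(V^{-1}+\tau I/m)^{-1}.
\]
The spectrum of $W^\sharp/m$ lies in $[\tau/2,1/\tau]$. The Jacobian of $W^\sharp\mapsto V$ is $\det(I+\tau V/m)^{\beta(m-1)+2}\le e^{2\tau\tr V}$, and $\tr W^\sharp\le\tr W+\tau m^2$. So on the event $\tr W\le K'm^2$, the density of $W^\sharp$ is at most $e^{C\tau m^2}$ times the Wishart density.

On the same event, $W^\sharp\succeq W/(1+\sqrt\tau)$ except on at most $K'\sqrt\tau\,m$ eigenvectors of $W$. By invariance, we are free to arrange the diagonal entries of $D_{l-1}$ in any order at each step. The min-max principle then gives a coupling with the chain $D^\sharp_l$ driven by the $W_l^\sharp$, with the following property: apart from $rK'\sqrt\tau\,m$ exceptions, the entries of $D_{r-1}^\sharp$ are at least $(1+\sqrt\tau)^{-r}$ times distinct entries of $D_{r-1}$. Hence $\tr g(D^\sharp_{r-1})\le\tr g(D_{r-1})+C\sqrt\tau\,m$. Taking $\tau$ small proves \eqref{compact}.

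Given $D_{l-1}$, the density of $D_l$ is a constant $c_{\beta,m}$ times
\[
|\Delta(D_l)|^\beta(\det D_{l-1})^{-\frac\beta2(m-1)-1}I_\beta(-D_{l-1}^{-1},D_l),
\]
where $\Delta$ is the Vandermonde determinant. On $\mathcal R$, the joint density is therefore
\[
c_{\beta,m}^{r-1}\,e^{\frac\beta2m^2(\Theta+o(1))}\prod_l|\Delta(D_l)|^\beta,
\]
with $\Theta$ a continuous function of the spectral measures $\mu_1,\dots,\mu_{r-1}$ which does not depend on $\beta$. The large deviation principle for log-gases on a compact interval \cite{BG}, together with Varadhan's lemma, gives
\[
\frac2{\beta m^2}\ln\E[e^{-\frac\beta2m\tr g(D_{r-1})}\mid\mathcal R]\to S(g)-S(0),
\]
where
\[
S(g)=\sup\Big\{\Theta-\int g\,d\mu_{r-1}+\sum_l\iint\ln|x-y|\,d\mu_l(x)d\mu_l(y)\Big\}.
\]
This limit is the same for both values of $\beta$. By \eqref{compact}, it is within $2\delta+o(1)$ of $\frac2{\beta m^2}\ln E_m$. As $\delta$ is arbitrary, the lemma follows.
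\end{proof}

\appendix
\section{Necessity of the subgaussian condition}\label{app}

Suppose that the common law $\pi_0$ of the entries is standardized but not subgaussian. Then there are $u_j\to\infty$ with $\Prob(|\xi|>u_j)\ge e^{-o(u_j^2)}$.

Given $\delta>0$, there is a centered, compactly supported probability law $\pi_1\le e^\delta\pi_0$. To construct it, truncate each real component, remove a little mass on one side of the origin to restore the mean, and normalize. A matrix with zero diagonal and independent off-diagonal entries of law $\pi_1$ has norm at most $C_\delta\sqrt n$ with probability at least $\frac12$.

Take $n=\lfloor u_j^2/(C_\delta+1)^2\rfloor$. All $n$ diagonal entries of $X_l$ exceed $u_j$ in modulus with probability $e^{-o(n^2)}$. So the least singular value of $X_l$ exceeds $\sqrt n$ with probability at least $e^{-\delta n^2-o(n^2)}$.

Letting $\delta\to0$ slowly, we find a subsequence of $n$, and numbers $\delta_n\to0$ with $\delta_n\ge1/n$, such that $\Prob(\lambda_{\min}>n^r)\ge e^{-\delta_nn^2}$. For $s=(\delta_n^{1/4}n)^{r+1}$, this gives
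\[
\ln\Prob(n\lambda_{\min}>s)\ge-\delta_n^{1/2}s^{\frac2{r+1}},
\]
which contradicts \eqref{main}. The proof of Theorem \ref{thm1} is complete.

\begin{thebibliography}{99}\small
\bibitem{AIK} G. Akemann, J. R. Ipsen and M. Kieburg, Products of rectangular random matrices: singular values and progressive scattering, \emph{Phys. Rev. E} 88 (2013).
\bibitem{AGH} F. Augeri, A. Guionnet and J. Husson, Large deviations for the largest eigenvalue of sub-Gaussian matrices, \emph{Comm. Math. Phys.} 383 (2021).
\bibitem{BSS} J. Batson, D. Spielman and N. Srivastava, Twice-Ramanujan sparsifiers, \emph{SIAM J. Comput.} 41 (2012).
\bibitem{BGH} S. Belinschi, A. Guionnet and J. Huang, Large deviation principles via spherical integrals, \emph{Probab. Math. Phys.} 3 (2022).
\bibitem{BG} G. Ben Arous and A. Guionnet, Large deviations for Wigner's law and Voiculescu's non-commutative entropy, \emph{Probab. Theory Related Fields} 108 (1997).
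\bibitem{CLM} C. Charlier, J. Lenells and J. Mauersberger, The multiplicative constant for the Meijer-$G$ kernel determinant, \emph{Nonlinearity} 34 (2021).
\bibitem{CGS} T. Claeys, M. Girotti and D. Stivigny, Large gap asymptotics at the hard edge for product random matrices and Muttalib--Borodin ensembles, \emph{Int. Math. Res. Not.} (2019).
\bibitem{Ed} A. Edelman, Eigenvalues and condition numbers of random matrices, \emph{SIAM J. Matrix Anal. Appl.} 9 (1988).
\bibitem{FP} M. Fernandez V and A. R. Polavarapu, Intermediate singular values of random matrices under second-moment and anti-concentration assumptions, arXiv:2608.30722.
\bibitem{GZ} A. Guionnet and O. Zeitouni, Large deviations asymptotics for spherical integrals, \emph{J. Funct. Anal.} 188 (2002); addendum, 216 (2004).
\bibitem{Hag} C. E. H\"aggblom, Ultra-hard-edge universality under deterministic preconditioning, arXiv:2610.31143.
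\bibitem{KOV} P. Kopel, S. O'Rourke and V. Vu, Random matrix products: universality and least singular values, \emph{Ann. Probab.} 48 (2020).
\bibitem{KZ} A. B. J. Kuijlaars and L. Zhang, Singular values of products of Ginibre random matrices, multiple orthogonal polynomials and hard edge scaling limits, \emph{Comm. Math. Phys.} 332 (2014).
\bibitem{Leh} J. Lehec, Representation formula for the entropy and functional inequalities, \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 49 (2013).
\bibitem{LP} B. Letwin and A. R. Polavarapu, On the smallest singular value of the product of random and deterministic matrices, arXiv:2607.06785.
\bibitem{LMPV} C. Liaw, A. Mehrabian, Y. Plan and R. Vershynin, A simple tool for bounding the deviation of random matrices on geometric sets, \emph{Lecture Notes in Math.} 2169 (2017).
\bibitem{LTT} A. E. Litvak, K. Tikhomirov and N. Tomczak-Jaegermann, Small ball probability for the condition number of random matrices, arXiv:1901.08655.
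\bibitem{LV} Yu. Lyubarskii and R. Vershynin, Uncertainty principles and vector quantization, \emph{IEEE Trans. Inform. Theory} 56 (2010).
\bibitem{NV} H. H. Nguyen and V. H. Vu, Normal vector of a random hyperplane, arXiv:1604.04897.
\bibitem{RV} M. Rudelson and R. Vershynin, Hanson--Wright inequality and sub-gaussian concentration, \emph{Electron. Commun. Probab.} 18 (2013).
\bibitem{SV} N. Srivastava and R. Vershynin, Covariance estimation for distributions with $2+\varepsilon$ moments, \emph{Ann. Probab.} 41 (2013).
\bibitem{TV} T. Tao and V. Vu, Random matrices: the distribution of the smallest singular values, \emph{Geom. Funct. Anal.} 20 (2010).
\bibitem{Wei} F. Wei, Upper bound for intermediate singular values of random matrices, arXiv:1606.03931.
\end{thebibliography}

\end{document}
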